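# Minimal matching covered graphs with claws, and removable edges in bricks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang, Yuan, Ng and Cheng characterized the claw-free minimal matching covered graphs. We remove the claw-free hypothesis. Every minimal matching covered graph is built by two gluing operations from two-vertex graphs, $K_4$'s and prisms (with parallel edges allowed), together with exceptional pieces whose total order is at most linear in the number of claws. For graphs with at most two claw centres we give the complete list of pieces. The main ingredient is a new theorem on bricks: every $n$-vertex brick other than $K_4$ and the prism has at least $cn$ removable edges, for an absolute constant $c>0$.

## 1. Introduction

Graphs are finite and loopless and may have parallel edges. The *type* of a graph is its underlying simple graph. A connected graph with at least two vertices is *matching covered* if every edge lies in a perfect matching. An edge $e$ of such a graph $G$ is *removable* if $G-e$ is matching covered. We write $\rho(G)$ for the number of removable edges, and call $G$ *minimal* if $\rho(G)=0$.

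A graph with at least four vertices is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. A *brick* is a 3-connected bicritical graph. The *prism* and the *bicorn* are the cubic bricks obtained from $K_4$ by replacing one vertex, respectively two vertices, by triangles. The *middle edge* of the bicorn joins the two unreplaced vertices.

### Previous results

Minimal matching covered graphs have been characterized among bipartite graphs (Lovász and Plummer [10]), bricks (Lovász [9]), bicritical graphs (Zhang, Wang and Yuan [14]) and claw-free graphs (Zhang, Wang, Yuan, Ng and Cheng [15]). The main theorem of [15] generates all claw-free ones, other than $K_2$ and the even cycles, from $K_4$ and the prism. For general minimal graphs there are sharp bounds on the minimum degree [7] and the number of edges [8].

Carvalho, Lucchesi and Murty [1] proved that a brick other than $K_4$ and the prism has at least $\Delta-2$ removable edges, where $\Delta$ is the maximum degree. To our knowledge, bounds linear in the order were known only for special classes: solid bricks [4], cubic bricks [12], near-bipartite bricks [13] and claw-free bricks (Wu, Lu and Zhang; see [5]).

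### New results

Let $\alpha(v)$ be the largest size of an independent set of neighbours of $v$. Call $v$ a *claw centre* if $\alpha(v)\ge3$, and put
$$\kappa(G)=\sum_{v}\max\{\alpha(v)-2,0\}.$$
Thus $\kappa(G)$ is at most the number of induced claws, and $\kappa(G)=0$ exactly when $G$ is claw-free.

We use two *sums* of disjoint graphs $G_1,G_2$. They are unrestricted versions of the edge replacement and V-attaching operations of [15].

* **Edge-sum.** Both graphs have at least four vertices. Choose edges $e_i=u_iv_i$ of $G_i$, identify $u_1$ with $u_2$ and $v_1$ with $v_2$, and delete $e_1,e_2$. This sum *protects* $e_1$ and $e_2$.
* **Vertex-sum.** Choose vertices $x_i$ of $G_i$. Partition the edges at $x_i$ into two nonempty sets, and split $x_i$ accordingly into $u_i,v_i$. Identify $u_1$ with $u_2$ and $v_1$ with $v_2$. This sum *protects* each edge that is the only member of one of the four sets.

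A graph is *assembled* from disjoint *pieces* if it arises from them by a sequence, possibly empty, of sums. An edge of a piece is *protected* if one of these sums protects it. A *bond* is a connected two-vertex graph, and a *digon* is a bond with two edges. A piece is *exceptional* unless it is a bond or has type $K_4$ or prism.

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for every graph $G$ with at least four vertices.*

*(a) $G$ is minimal matching covered if and only if it can be assembled from bonds and 3-connected matching covered graphs so that every removable edge of every piece is protected, and the exceptional pieces have at most $C\kappa(G)$ vertices in total.*

*(b) Suppose $G$ has at most two claw centres. Then $G$ is minimal matching covered if and only if it can be assembled from bonds and graphs of type $K_4$, prism or bicorn so that all parallel edges of pieces and all middle edges of bicorns are protected. If $G$ has at most one claw centre, bicorns are not needed.*

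Decomposing along 2-vertex cuts is routine. The content of the theorem is the restriction on the pieces. In particular, for each value of $\kappa$ finitely many types of pieces suffice, although we list them only under the hypothesis of (b). The case $\kappa=0$ gives the characterization of [15] in the following form.

**Corollary 2.** *A graph $G$ with at least four vertices is claw-free and minimal matching covered if and only if it can be assembled from digons, $K_4$'s and prisms so that every vertex of each $K_4$ or prism lies in a triangle of that piece whose edges still form a triangle in $G$.*

The structure persists when there are few removable edges. Below, "the bricks of $G$" are those of its tight cut decomposition, which are unique up to parallel edges [9].

**Theorem 3.** *For an absolute constant $C$ and every matching covered graph $G$, the bricks of $G$ not of type $K_4$ or prism have total order at most $C(\kappa(G)+\rho(G))$. If $G$ is minimal and has $k$ claw centres, each of these bricks has at most $Ck^2$ vertices.*

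Theorem 1.3 of [15] shows that this total equals $\rho(G)$ for simple cubic claw-free graphs. Theorem 3 extends the upper bound, up to a constant factor, to all matching covered graphs. Both Theorem 1(a) and Theorem 3 rest on the following result.

**Theorem 4.** *There is an absolute constant $c>0$ such that every brick $G$ other than $K_4$ and the prism has at least $c|V(G)|$ removable edges.*

We do not optimize the constants. The linear dependence on $\kappa$ is best possible: replacing every edge of a cubic brick $H$ by a path of length three gives a minimal graph with $\kappa=|V(H)|$ and with $H$ as its brick. The list in Theorem 1(b) does not suffice for three claw centres: replacing the vertices on one side of $K_{3,3}$ by triangles gives a 3-connected minimal graph [8].

## 2. Facts that we use

We write $\partial X$ for the set of edges with exactly one end in $X$. The two *contractions* of this cut shrink $X$, respectively its complement, to a vertex. The cut is *trivial* if one side is a single vertex. It is *tight* if every perfect matching has exactly one edge in it. In a graph $G$ with a perfect matching, a *barrier* is a nonempty set $B$ such that $G-B$ has $|B|$ odd components. A *2-cut* always means a 2-vertex cut. The notation $O(\cdot)$ hides absolute constants.

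**(F1)** [11] In a graph with a perfect matching, an edge lies in no perfect matching if and only if some barrier contains both its ends. Let $G$ be matching covered with at least four vertices. Then $G$ is 2-connected, and it is bicritical if and only if all its barriers are singletons. Every barrier $B$ is independent, and every component $K$ of $G-B$ is odd, with $\partial K$ tight. If $B$ is maximal, then $K-w$ has a perfect matching for every $w\in K$.

**(F2)** [1] The contractions of a tight cut of a matching covered graph are matching covered. An edge is removable if and only if it is removable in each contraction containing it.

**(F3)** [9, 2] The only bricks with no removable edge are $K_4$ and the prism. The only simple brick with exactly one is the bicorn, whose removable edge is its middle edge.

**(F4)** [9, 1] If two distinct edges $e,f$ of a brick $G$ lie in the same perfect matchings, then no third edge lies in exactly those perfect matchings, and $G-e-f$ is bipartite.

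**(F5)** [13] If an $n$-vertex brick $G$ has edges $e,f$ such that $G-e-f$ is bipartite and matching covered, then $\rho(G)\ge (n-6)/2$.

**(F6)** [12] An $n$-vertex cubic brick other than $K_4$ and the prism has at least $n/8$ removable edges.

**(F7)** [6] The perfect matching polytope is defined by $x\ge0$, the equations $x(\partial v)=1$, and the inequalities $x(\partial X)\ge1$ for odd sets $X$.

## 3. Sources and separating cuts

Let $G$ be matching covered, with $n\ge4$ vertices and $m$ edges. We use the dependence relation of [1]: an edge $f$ *forces* $e$ if every perfect matching containing $f$ contains $e$. This relation is reflexive and transitive.

A set of edges is *closed* if it contains every edge that forces one of its members. A *source* is a minimal nonempty closed set. Sources are pairwise disjoint, and the edges of a source force each other. The one-edge sources are exactly the removable edges. Let $r(G)$ be the number of sources, and put
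$$\varphi(G)=r(G)-m+\tfrac32(n-2).$$

A cut is *separating* if every edge lies in a perfect matching that has exactly one edge in the cut. Both contractions of a separating cut are matching covered.

**Lemma 5.** *If $G_1,G_2$ are the contractions of a nontrivial separating cut $D$, then $r(G)\ge r(G_1)+r(G_2)-|D|$. Equivalently, $\varphi(G)\ge\varphi(G_1)+\varphi(G_2)$.*

*Proof.* Perfect matchings of $G_1$ and $G_2$ that use the same edge of $D$ combine to a perfect matching of $G$. Suppose $f$ forces $e\in E(G_1)$ in $G$. It follows that:

* if $f\in E(G_1)$, then $f$ forces $e$ in $G_1$;
* if $f\in E(G_2)$, then every edge of $D$ that lies with $f$ in a perfect matching of $G_2$ forces $e$ in $G_1$.

The same holds with the indices exchanged. So a source of $G_i$ disjoint from $D$ is closed in $G$.

Each source of $G_i$ has at most one edge in $D$. Let $D_i$ be the set of edges of $D$ lying in sources of $G_i$. For $d\in D_1\cap D_2$, let $Q_i$ be the source of $G_i$ containing $d$. If $f\in E(G_2)$ forces an edge of $Q_1$ in $G$, the second observation shows that $f$ forces $d$ in $G_2$, so $f\in Q_2$. By the first observation and symmetry, $Q_1\cup Q_2$ is closed in $G$.

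We have found
$$r(G_1)-|D_1|+r(G_2)-|D_2|+|D_1\cap D_2|\ \ge\ r(G_1)+r(G_2)-|D|$$
disjoint nonempty closed sets, and each contains a source. ∎

The link between separating cuts and the polytope in the next proof comes from [3].

**Lemma 6.** *Suppose $G$ has no nontrivial separating cut. Then $\varphi(G)\ge0$, and $G$ has at most $2n$ nonremovable edges. If $G$ is not of type $K_4$, then $\varphi(G)\ge n/6$.*

*Proof.* Let $P$ be the perfect matching polytope. We first show that nonnegativity and the degree equations define $P$. Otherwise take $y\notin P$ satisfying them. Move from a strictly positive point of $P$ towards $y$, and let $z$ be the last point in $P$. Then $z$ is strictly positive, and by (F7), $z(\partial X)=1$ for some nontrivial cut with $|X|$ odd. Writing $z$ as a convex combination of perfect matchings shows that this cut is separating, a contradiction.

Hence $\dim P\ge m-n$, and $\dim P\ge m-n+1$ if $G$ is bipartite. Also $\dim P\ge1$, so $P$ has at least $\dim P+1$ facets. Each facet is one of the proper faces $P_e=\{x\in P:x_e=0\}$. Now $f$ forces $e$ exactly when $P_e\subseteq P_f$, so the edges defining a given facet form a source. Thus $r(G)\ge m-n+1$. This gives $\varphi(G)\ge(n-4)/2$, and likewise $\varphi(G)\ge(n-2)/2$ if $G$ is bipartite. A four-vertex matching covered graph has type $K_4$ or $C_4$, so the claims about $\varphi$ follow.

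If $s$ edges are nonremovable, then $r(G)\le(m-s)+s/2$. Hence $s\le2(m-r(G))\le2n$. ∎

### Torsos

Fix a vertex $o$. Let $\mathcal L$ be a laminar family of nonempty subsets of $V(G)-o$ that contains $V(G)-o$ and all its singletons. View $\mathcal L$ as a rooted tree. An *$\mathcal L$-matching* is a perfect matching with exactly one edge in $\partial X$ for every $X\in\mathcal L$. Call $\mathcal L$ *admissible* if every edge lies in an $\mathcal L$-matching. The smallest such laminar family is admissible, since its cuts are trivial.

Let $\mathcal L$ be admissible. For a nonsingleton $X\in\mathcal L$, the *torso* $G_X$ is obtained by shrinking each child of $X$, and also $V(G)\setminus X$, to a vertex. It is matching covered and has $n_X\ge4$ vertices. Counting in the tree, and applying Lemma 5 repeatedly, gives
$$n-2=\sum_X(n_X-2),\qquad \varphi(G)\ge\sum_X\varphi(G_X).\tag{1}$$

Every perfect matching of $G_X$ extends to an $\mathcal L$-matching: inside each shrunk set, use any $\mathcal L$-matching containing the chosen edge leaving that set. This gives the following principle.

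**Extension.** Let $M$ be an $\mathcal L$-matching and $f\in M$. Put $f_X=f$ if $f$ is an edge of $G_X$. Otherwise let $f_X$ be the edge of $M$ leaving the shrunk set that contains both ends of $f$. Then every perfect matching of $G_X$ containing $f_X$ extends to an $\mathcal L$-matching containing $f$.

In particular, a nontrivial separating cut of a torso can be added to $\mathcal L$, by adding its side not containing $o$, and the family stays admissible.

## 4. Proof of Theorem 4

The preceding lemmas give many sources unless almost all vertices are cubic and almost all torsos have type $K_4$. The next proof handles that remaining case with perfect matchings that are not $\mathcal L$-matchings.

**Proposition 7.** *Let $G\ne K_4$ be a matching covered graph with $n\ge4$ vertices and minimum degree at least three. Suppose every nontrivial separating cut has at least four edges. Then $r=r(G)$ satisfies $r\ge4$ and $n=O(r)$.*

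*Proof.* Choose a maximal admissible family $\mathcal L$. Lemma 6 applies to every torso. Put $\varepsilon=\sum_v(\deg v-3)$. Then
$$r=\varphi(G)+\varepsilon/2+3.\tag{2}$$
By (1) and Lemma 6, $\varepsilon\le2r$, and the torsos not of type $K_4$ have total order at most $6r$.

**Rungs.** Delete from the tree $\mathcal L$ all *cubic singletons*, meaning the sets $\{v\}$ with $\deg v=3$. Every leaf of the remaining tree is a noncubic singleton or has a torso not of type $K_4$. Indeed, a torso of type $K_4$ with three cubic singleton children would give a separating cut with three edges. That cut would be trivial, forcing $G=K_4$.

There is at least one leaf, so (2) gives $r\ge4$. There are $O(r)$ leaves, and hence $O(r)$ nodes with at least two remaining children.

Call a torso a *rung torso* if it has type $K_4$ and exactly two of its three children are cubic singletons $\{p\},\{q\}$. Call $R=\{p,q\}$ a *rung*, let $X_R$ be the third child, and put
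$$X_R^+=X_R\cup R,\qquad Y_R=V(G)\setminus X_R^+.$$
Rungs are pairwise disjoint. We have shown that all other torsos have total order $O(r)$. If there are $t$ rungs, then (1) gives
$$n=2t+O(r).\tag{3}$$

Besides $pq$, the vertex $p$ has one edge $p^-$ to $X_R$ and one edge $p^+$ to $Y_R$, and likewise for $q$. Every $\mathcal L$-matching covers $R$ by one of
$$\{pq\},\qquad\{p^-,q^+\},\qquad\{q^-,p^+\}.\tag{4}$$

**Wires.** A *wire* with *tail* $p$ and *head* $u$ is an edge $pu=p^+=u^-$, where $p$ and $u$ are rung vertices, that is removable in every non-rung torso containing it. If $p\in R$ and $u\in S$, we say that the wire goes from $R$ to $S$. Then $X_R^+\subseteq X_S$, because $X_S$ contains $p$ and is not a cubic singleton. Let $W$ be the set of wires. Distinct wires have distinct heads and distinct tails.

Consider the edges $u^-$, for $u$ in a rung $S$. They are all distinct, since $X_S^+$ is the smallest member of $\mathcal L$ containing both ends of $u^-$. So if the other end $p$ of $u^-$ is a rung vertex, then $u^-=p^+$. The vertices outside rungs have degree sum $3(n-2t)+\varepsilon=O(r)$. By Lemma 6, only $O(r)$ edges are nonremovable in some non-rung torso. Therefore $|W|=2t-O(r)$, and for all but $O(r)$ rungs $\{p,q\}$ both $p^+$ and $q^+$ are wires.

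A wire $pu$ from $R=\{p,q\}$ to $S$ is *leading* if $q^+\in\partial X_S$. If $p^+$ and $q^+$ are wires, going to $S$ and $S'$, then $X_S$ and $X_{S'}$ are nested, so at least one of the two wires is leading. Choose one leading wire from each such rung $R$, and let $N$ be the set of chosen wires. Then
$$|N|=t-O(r).\tag{5}$$

We say that an edge *meets* a vertex set if it has an end in that set.

**Claim 1.** *Let $pu$ be a leading wire from $R=\{p,q\}$ to $S=\{u,v\}$. If $q^+=v^-$, then $\{pq,uv\}$ is closed. Otherwise:*

*(i) no edge meeting $X_S$, except possibly $pq$, forces $u^+$;*

*(ii) if $e$ meets $X_R$ and lies in the same $\mathcal L$-matchings as $p^-$, then no edge meeting $Y_R$, except possibly $uv$, forces $e$.*

*Proof.* Suppose $q^+=v^-$. By (4), an $\mathcal L$-matching contains both or neither of $pq,uv$. If it contains both, we may replace them by $pu,qv$. So no other edge forces either of them.

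Now suppose $q^+\ne v^-$. Then $q^+$ joins $q$ to $Y_S$. Let $M_1$ and $M_2$ be any $\mathcal L$-matchings containing $q^+$ and $v^-$, respectively. The edges $pu,q^+,v^-$ are distinct members of $\partial X_S$, so (4) gives $uv\in M_1$ and $pq\in M_2$. The edges of $M_1$ meeting $Y_S$ cover exactly $Y_S\cup\{q\}$. The edges of $M_2$ meeting $X_S$ cover exactly $X_S\cup\{v\}$. Take the union of these two sets of edges, delete $pq$, and add $pu$. The result $M^*$ is a perfect matching of $G$.

(i) Suppose $f\ne pq$ meets $X_S$ and forces $u^+$. An $\mathcal L$-matching containing $f$ contains $u^+$ and $v^-$, so it can serve as $M_2$. Then $M^*$ contains $f$ but not $u^+$, a contradiction.

(ii) Suppose $f\ne uv$ meets $Y_R$ and forces $e$. An $\mathcal L$-matching containing $f$ contains $e,p^-,q^+$, so it can serve as $M_1$.

If $f$ meets $Y_S$, then $f\in M^*$. The edges of $M^*$ meeting $X_R$ belong to $M_2$, which avoids $p^-$ and hence $e$. So $e\notin M^*$, a contradiction.

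Otherwise both ends of $f$ lie in $Z=X_S\setminus X_R^+$, because $uv\in M_1$ and $q^+$ is the only edge of $M_1$ leaving $X_R^+$. Let $M_3$ be an $\mathcal L$-matching containing $pu$. It avoids $p^-$ and hence $e$. Each of $q^+$ and $pu$ leaves both $X_R^+$ and $X_S$, so neither $M_1$ nor $M_3$ has an edge in $\partial Z$. Using $M_1$ inside $Z$ and $M_3$ outside $Z$ gives a perfect matching containing $f$ but not $e$, again a contradiction. □

**Claim 2.** *If $e$ is a wire from $R$ to $S$, and both ends of $f$ lie in $X_S\setminus X_R^+$, then some $\mathcal L$-matching contains $f$ but not $e$.*

*Proof.* Take an $\mathcal L$-matching $M$ containing $f$. We may assume $e\in M$. Let $X_R^+=A_0\subset\dots\subset A_h=X_S$ be the path in the tree $\mathcal L$. The edge $e$ lies in every $\partial A_i$, so $f$ lies in none. Thus both ends of $f$ lie in some $A_i\setminus A_{i-1}$.

In $G_{A_i}$, the edge $e$ joins the vertices representing $A_{i-1}$ and $V(G)\setminus A_i$. In particular $f_{A_i}\ne e$. Moreover, $e$ is removable in this torso. For a non-rung torso this is part of the definition of a wire. In a rung torso, those two vertices are joined by $|\partial A_{i-1}|-2\ge2$ parallel edges. So the torso has a perfect matching containing $f_{A_i}$ but not $e$. Apply Extension. □

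Let $w$ be a wire with head $u$ in the rung $\{u,v\}$. Call $w$ *regular* if both $u^+$ and $v^+$ are wires, and then put
$$a(w)=u^+,\qquad b(w)=v^+.$$
All but $O(r)$ wires are regular. The maps $a,b$ are injective, and we extend them arbitrarily to permutations of $W$. For a regular wire $w$:

* exactly one of $a(w),b(w)$ belongs to $N$;
* $w$ and $b(w)$ lie in the same $\mathcal L$-matchings, by (4).

**Claim 3.** *For all but $O(r)$ wires $w\in N$, both $ba(w)$ and $b^2a(w)$ belong to $N$.*

*Proof.* Put $e_1=a(w)$ and $e_2=ba(w)$. Discard the $O(r)$ wires $w$ for which one of $w,e_1,e_2$ is not regular. Suppose a remaining $w\in N$ violates the claim. Then $b(e_j)\notin N$ for some $j\in\{1,2\}$, so $w'=a(e_j)\in N$.

Let $w$ go from $R$ to $S_0$, let $e_i$ go from $S_{i-1}$ to $S_i$ for $1\le i\le j$, and let $w'$ go from $S_j$ to $T$. We show that some source consists of edges meeting
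$$U=R\cup S_0\cup\dots\cup S_j\cup T.$$
This is immediate if the first alternative of Claim 1 holds for $w$ or $w'$. Otherwise it suffices to show that every edge $f$ forcing $e_1$ meets $U$, since these edges form a nonempty closed set.

Suppose such an $f$ does not meet $U$. By Claim 1(i) for $w$, it does not meet $X_{S_0}$. The edge $e_1$ meets $X_{S_j}$ and lies in the same $\mathcal L$-matchings as $e_j$, whose head is the tail of $w'$. So by Claim 1(ii) for $w'$, the edge $f$ does not meet $Y_{S_j}$. Hence both ends of $f$ lie in the union of the sets
$$Z_i=X_{S_i}\setminus X_{S_{i-1}}^+\qquad(1\le i\le j).$$
An $\mathcal L$-matching containing $f$ contains $e_1\in\partial X_{S_1}$, so $f\notin\partial X_{S_1}$. Therefore both ends of $f$ lie in the same $Z_i$. Claim 2 gives an $\mathcal L$-matching containing $f$ but not $e_i$, and hence not $e_1$. This is a contradiction.

Charge $w$ to the source just found. Fix one edge in each source. That edge meets at most two rungs, and these rungs meet at most eight wires. If $w$ is charged to the source, then one of $w,\ a(w),\ ba(w),\ a^2(w),\ aba(w)$ is among these eight wires. Since $a$ and $b$ are permutations, each source is charged at most 40 times. □

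Write $A\approx A'$ if the symmetric difference of $A$ and $A'$ has size $O(r)$. Claim 3 gives $ba(N)\approx N$ and $b^2a(N)\approx N$. Applying $b$ to the first relation and using the second gives $b(N)\approx N$. Hence $ba(N)\approx b(N)$, and so $a(N)\approx N$.

Thus for all but $O(r)$ wires $w\in N$, both $a(w)$ and $b(w)$ lie in $N$. No regular wire has this property. Therefore $|N|=O(r)$, and (3) and (5) give $n=O(r)$. ∎

**Proposition 8.** *Every 3-edge-connected matching covered graph $G$ with $n\ge4$ vertices satisfies $n=O(r(G))$.*

*Proof.* Put $r=r(G)$. For any admissible family whose nontrivial cuts all have three edges, Lemma 5 gives
$$r-3\ge\sum_X\bigl(r(G_X)-3\bigr).\tag{6}$$
Take a maximal such family. Its torsos are 3-edge-connected and have no nontrivial separating cut with three edges. A torso equal to $K_4$ has three sources. Every other torso has $r(G_X)\ge4$ and $n_X=O(r(G_X)-3)$, by Proposition 7. So these other torsos have total order $O(r)$. Consequently the nodes with torso $K_4$ induce a subforest with $O(r)$ components.

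Merge each component into one node, by deleting $X$ from the family whenever both $X$ and its parent have torso $K_4$. Each merged torso arises from $K_4$ by repeatedly replacing a vertex by a triangle. This operation preserves being a cubic brick. Indeed, it preserves 3-connectivity. If at most one of two deleted vertices lies in the new triangle, bicriticality of the old graph gives a perfect matching of the rest. If both do, use a perfect matching of the old graph through the edge leaving the third vertex of the triangle.

By (F6), each merged torso satisfies $n_X\le8r(G_X)=8(r(G_X)-3)+24$; for $K_4$ and the prism this is trivial. There are $O(r)$ merged torsos, so (6) for the new family shows that their total order is $O(r)$. Now apply (1). ∎

*Proof of Theorem 4.* A brick is 3-edge-connected. If every source is a single edge, then $\rho(G)=r(G)$ and Proposition 8 applies.

Otherwise (F4) gives a source $\{e,f\}$ with $G-e-f$ bipartite. This graph is connected. Every other edge lies in a perfect matching avoiding $e$, and therefore avoiding $f$. So $G-e-f$ is matching covered. By (F3) and (F5), $\rho(G)\ge\max\{1,(n-6)/2\}\ge n/8$. ∎

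## 5. Sums, splits and claws

**Lemma 9.** *A graph assembled from matching covered pieces is matching covered. Its removable edges are exactly the unprotected removable edges of the pieces.*

*Proof.* It suffices to treat one sum $G$ of $G_1,G_2$. It is connected by (F1). By parity, its perfect matchings correspond to the pairs $(M_1,M_2)$ of perfect matchings of $G_1,G_2$ with the following property:

* for an edge-sum, exactly one of $e_1,e_2$ is used;
* for a vertex-sum, the edges at $x_1,x_2$ go to $u_1,v_2$ or to $v_1,u_2$.

Every $M_1$ and every $M_2$ occurs in such a pair, so $G$ is matching covered.

Let $e$ be an unprotected edge of $G_1$. Then $G-e$ is a sum of $G_1-e$ and $G_2$, so it is matching covered if $G_1-e$ is. Conversely, suppose $G-e$ is matching covered. The correspondence puts every edge of the connected graph $G_1-e$ in a perfect matching of $G_1-e$. For the edge $e_1$ of an edge-sum, use a perfect matching of $G-e$ containing an edge of $G_2-e_2$ at $u_2$.

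Finally, in a vertex-sum, an edge that is alone at $u_1$ is forced by every edge at $v_2$, so it is not removable. The other cases are symmetric. ∎

A *marked graph* is a matching covered graph other than $K_2$, together with a set of *marked* edges that includes all removable edges. In particular, all parallel edges are marked. Let $\alpha^\circ(v)$ be the largest size of an independent set of the graph whose members are joined to $v$ by unmarked edges. Define
$$\operatorname{wt}(v)=\alpha^\circ(v)+\#\{\text{marked edges at }v\},\qquad \mu(G)=\sum_v\max\{\operatorname{wt}(v)-2,0\}.$$
Call $v$ *heavy* if $\operatorname{wt}(v)\ge3$. If exactly the removable edges are marked, then
$$\mu(G)\le\kappa(G)+2\rho(G).\tag{7}$$
If moreover $G$ is minimal, the heavy vertices are the claw centres.

We decompose marked graphs in two ways. In both, existing marks are kept.

**Even split.** Let $\{u,v\}$ be a 2-cut such that all components of $G-u-v$ are even. Divide the components into two nonempty groups. Let $G_i$ consist of group $i$, the vertices $u,v$, the edges from these to the group, and a new marked edge $e_i=uv$. Put any existing edges $uv$ into $G_1$.

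By parity, a perfect matching of $G$ matches $u$ and $v$ into the same group or to each other. So it induces perfect matchings of $G_1$ and $G_2$. Since $u$ has neighbours in both groups, each $G_i$ is matching covered. The same parity argument, applied after deleting two vertices of $G_i$, shows that $G_i$ is bicritical if $G$ is. The graph $G$ is the edge-sum of $G_1$ and $G_2$, so by Lemma 9 both are marked graphs.

**Barrier split.** Let $B$ be a barrier with $|B|\ge2$, and let $K_1,\dots,K_{|B|}$ be the components of $G-B$. Form $G_i$ by shrinking $V(G)\setminus K_i$ to a vertex $x_i$. Call an edge *lonely* if it is the only edge between some $y\in B$ and some $K_i$. Mark all lonely edges.

An edge of $\partial K_i$ that is not lonely has a parallel edge in the other contraction of $\partial K_i$. Hence by (F2) each $G_i$ is a marked graph. The orders of the $G_i$ add up to $|V(G)|$. If $|B|=2$, then $G$ is the vertex-sum of $G_1$ and $G_2$.

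**Lemma 10.** *In either split, $\sum_i\mu(G_i)\le\mu(G)$, and no $G_i$ has more heavy vertices than $G$. Moreover:*

*(i) In an even split, for each vertex $w$ of $G$, the sum of $\alpha^\circ$ over the copies of $w$ is at most $\alpha^\circ(w)$.*

*(ii) In a barrier split, weights of vertices outside $B$ do not increase. There are integers $s_i$, each at least $\operatorname{wt}(x_i)$ and at least the number of neighbours of $K_i$ in $B$, such that*
$$\sum_i(s_i-2)=\sum_{y\in B}(\operatorname{wt}(y)-2).$$

*Proof.* In an even split, neither $\alpha^\circ$ nor the weight increases at a vertex other than $u,v$. An existing edge $uv$ is parallel to $e_1$ in $G_1$, so it is removable in $G$ by Lemma 9, and is marked. Thus the values of $\alpha^\circ$ at the two copies of $u$ add up to $\alpha^\circ(u)$. Their weights are each at least 2 and add up to $\operatorname{wt}(u)+2$. The same holds for $v$, and all the assertions for even splits follow.

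In a barrier split, let $w\in K_i$, and let $wy_1,\dots,wy_\ell$ be its newly marked edges. Take an independent set attaining $\alpha^\circ(w)$ in $G_i$. If it contains $x_i$, replace $x_i$ by the end in $B$ of the unmarked edge $wx_i$. Then add $y_1,\dots,y_\ell$. The result is independent in $G$, because $B$ is independent and $w$ is the only neighbour of each $y_j$ in $K_i$. So $\alpha^\circ(w)$ drops by at least $\ell$, and the weight of $w$ does not increase.

For $y\in B$, let $\operatorname{wt}_i(y)$ be its weight in $G$ computed using only its edges to $K_i$. Then $\sum_i\operatorname{wt}_i(y)=\operatorname{wt}(y)$. Put $s_i=\sum_{y\in B}\operatorname{wt}_i(y)$, which gives the displayed identity. Each neighbour of $K_i$ contributes at least 1 to $s_i$, so $s_i\ge2$. Also $\operatorname{wt}(x_i)\le s_i$, because independence numbers are subadditive under unions and a lonely edge contributes 1 to $s_i$ whether or not it was marked. The inequality for $\mu$ follows. Finally, if some $x_i$ is heavy, the identity shows that $B$ contains a heavy vertex. ∎

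Put $C_0=3/(2c)$, where $c$ is the constant of Theorem 4.

**Lemma 11.** *In a marked brick $H$, both ends of every removable edge are heavy. If $H$ is not of type $K_4$ or prism, then $|V(H)|\le C_0\mu(H)$.*

*Proof.* Suppose $e=uv$ is removable and $\operatorname{wt}(u)\le2$. Since $u$ has at least three neighbours, $e$ is the only marked edge at $u$. The other edges at $u$ have no parallel edges, and their other ends form a clique of size at least two. If this clique is $\{x,y\}$, then an edge $xy$ forces $e$, a contradiction. So the clique contains three vertices $x,y,z$.

We first argue as in [15, Lemma 2.9]. The edge $ux$ is not removable, so by (F1) the graph $H-ux$ has a barrier $B$ with $|B|\ge2$. Since $B$ is not a barrier of $H$, the vertices $u,x$ lie in different components of $H-ux-B$. Hence $y,z\in B$, and $yz$ forces $ux$. Similarly $xz$ forces $uy$, and $xy$ forces $uz$.

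In particular $H-\{u,x,y,z\}$ has a perfect matching $M_0$. Let $M$ be a perfect matching containing $e$. The path of $M\cup M_0$ starting at $u$ ends at one of $x,y,z$, say $x$. Switching $M_0$ along this path and adding $yz$ gives a perfect matching containing $yz$ and $e$. This contradicts the fact that $yz$ forces $ux$.

Therefore $2\rho(H)\le\sum_{v\text{ heavy}}\operatorname{wt}(v)\le3\mu(H)$. Now apply Theorem 4. ∎

**Lemma 12.** *A 3-connected marked graph $H$ that is not a brick has at least three heavy vertices, and $|V(H)|\le(C_0+26)\mu(H)$.*

*Proof.* By (F1), $H$ has a barrier $B$ with $|B|\ge2$. Suppose at most two vertices of $B$ are heavy. Delete two vertices of $B$, including all the heavy ones. Each of the other $|B|-2$ vertices has neighbours in at most two components of $H-B$, so together they cannot connect its $|B|$ components. This contradicts 3-connectivity.

Put $\mu=\mu(H)$. We bound the order in two phases.

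*Phase 1.* Repeatedly perform barrier splits at maximal barriers until every graph is a bond or is bicritical. Call the vertices $x_i$ created along the way *new*. Every graph that occurs, other than a bond, has two properties:

* (A) every 2-cut contains a new vertex;
* (B) no barrier of size at least two contains a new vertex.

Both hold for $H$. After a split, a 2-cut or barrier of $G_i$ that avoids $x_i$ is also a 2-cut or barrier of the graph that was split. Also $x_i$ lies in no barrier of size at least two, because $G_i-x_i-w$ has a perfect matching for every $w\in K_i$. So both properties persist.

By (B), every barrier used consists of original vertices of $H$. Their weights have not increased, and they disappear in the split. By (A), each $K_i$ has at least three neighbours in the barrier, so $s_i\ge3$. By Lemma 10(ii), the sum of $s_i-2$ over all splits is at most $\mu$. Hence there are at most $\mu$ new vertices, and their total weight is at most $3\mu$. Every resulting graph contains a new vertex, so the bonds have total order at most $2\mu$.

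*Phase 2.* Perform even splits on the bicritical graphs until all are bricks, and regard copies of new vertices as new. A 2-cut of a graph produced by an even split is also a 2-cut of the graph that was split, because $u$ and $v$ have been made adjacent. So (A) persists, and every final brick contains a new vertex.

Such a vertex either has $\alpha^\circ\ge1$, or has all its edges marked and is heavy. By Lemma 10, the first case occurs in at most $3\mu$ bricks and the second in at most $\mu$. So the bricks with at most six vertices have total order at most $24\mu$. By Lemmas 10 and 11, the other bricks have total order at most $C_0\mu$. Neither phase decreases the total order, so $|V(H)|\le(2+24+C_0)\mu$. ∎

## 6. Proofs of the structure theorems

Put $C=2(C_0+26)$. Note that an edge of a matching covered graph is removable exactly when it has a parallel edge or is removable in the underlying simple graph.

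*Proof of Theorem 1.* Sufficiency in (a) follows from Lemma 9, and in (b) from Lemma 9 and (F3).

Conversely, let $G$ be minimal, with no edges marked. As long as a current graph has a 2-cut, split it there. If all components are even, use an even split. Otherwise the 2-cut is a barrier, and we use a barrier split. Each split produces two smaller graphs whose sum is the graph that was split. So $G$ is assembled from bonds and 3-connected matching covered pieces. By Lemma 9, every removable edge of a piece is protected.

By Lemma 10, the values of $\mu$ on the pieces add up to at most $\kappa(G)$. Lemmas 11 and 12 now give (a).

Suppose $G$ has at most two claw centres. By Lemma 10, each piece has at most two heavy vertices. By Lemma 12, each piece other than a bond is a brick. By Lemma 11, its underlying simple graph has at most one removable edge, and has none if $G$ has at most one claw centre. Now (F3) gives (b). ∎

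*Proof of Theorem 3.* We may assume $G\ne K_2$. Mark the removable edges, and perform splits until only bonds and bricks remain. Up to parallel edges, an even split produces the two contractions of a tight cut, namely the cut around one group together with $u$. A barrier split is a decomposition along the tight cuts $\partial K_i$, with one bipartite graph discarded. So the resulting bricks are the bricks of $G$. The first assertion follows from (7) and Lemmas 10 and 11.

If $G$ is minimal with $k$ claw centres, each resulting brick has at most $k$ heavy vertices. By Lemma 11, its underlying simple graph has at most $\binom k2$ removable edges. Theorem 4 gives the second assertion. ∎

*Proof of Corollary 2.* If $G$ is claw-free and minimal, the pieces found in the proof of Theorem 1 have no heavy vertices. So the bonds are digons. By Lemmas 11 and 12 and (F3), the other pieces are $K_4$'s and prisms.

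Conversely, every graph with at least four vertices assembled from such pieces is minimal, and hence simple. This follows from Lemma 9, since the first sum involving a digon protects both its edges. It remains to decide when such a graph $G$ is claw-free.

In each sum the two identified vertices $u,v$ are nonadjacent. So every triangle of $G$ is a triangle of one piece, and of every intermediate graph containing that piece. Call two edges *partners* if they lie in a common triangle of $G$. Call a graph in the assembly *good* if, among any three edges at a vertex, two are partners. Then $G$ is claw-free exactly when it is good.

In a sum, the edges at $u$ form two nonempty sets, one from each summand, with no partners between them. The same holds at $v$. The condition for goodness holds at $u$ and $v$ exactly when each of these four sets consists of pairwise partners. This is also exactly the condition at the corresponding vertices of the summands. Indeed, in an edge-sum $e_i$ has no partner, and in a vertex-sum no two partners are separated when $x_i$ is split.

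Hence a sum is good exactly when both summands are, and $G$ is good exactly when every piece is. A digon is always good. A $K_4$ or prism is good exactly when each of its vertices lies in a triangle that survives in $G$. ∎
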